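\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\OB}{\mathbf{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
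\newcommand{\cM}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{conUn}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\begin{document}

\title[Evseev's conjecture and $p$-solvable groups]{Evseev's refinement of the McKay conjecture and $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evseev conjectured that the McKay and Alperin--McKay bijections can be chosen compatibly with induction and restriction of characters. We disprove this conjecture by means of a solvable group of order $7776$, with $p=2$. We also show that it holds, in its strong form and for characters of all heights, for every block of a $p$-solvable group whose defect groups do not involve the quaternion group of order $8$. This covers all odd primes and all abelian defect groups.
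\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ev1}, Evseev proposed a refinement of the McKay and Alperin--McKay conjectures which is modelled on the Green correspondence. Let $G$ be a finite group, $p$ a prime, $P$ a $p$-subgroup of $G$ and $H=\NB_G(P)$. Let $\cS$ consist of the subgroups of the intersections $P\cap P^g$ with $g\in G\setminus H$. For $U\in\{G,H\}$, let $\cI_U$ be the $\ZZ$-span of the characters induced from those subgroups $J\le U$ such that $J\cap P\in\Syl_p(J)$ and $J\cap P\in\cS$.

Write $\Irr(U,P)$ for the set of irreducible characters in the $p$-blocks of $U$ that have a defect group contained in $P$, and $\Irr_0(U,P)$ for the set of characters of height zero in the blocks with defect group $P$. Let $\cC^p(U,P)$ be the $\ZZ$-span of $\Irr(U,P)\setminus\Irr_0(U,P)$, and let $\Proj_P$ be the projection of $\ZZ\Irr(H)$ onto $\ZZ\Irr(H,P)$. If $P$ is a Sylow subgroup, then $\Irr_0(U,P)=\Irr_{p'}(U)$ and $\Proj_P$ is the identity. Evseev considers the following properties of $(G,P)$.

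\begin{description}
\item[(IRC)] There are a bijection $F:\Irr_0(G,P)\to\Irr_0(H,P)$ and signs $\epsilon_\chi$ such that $\Proj_P(\chi_H)\equiv\epsilon_\chi F(\chi)$ modulo $\cI_H$ for all $\chi$.
\item[(WIRC)] The same holds modulo $\cC^p(H,P)+\cI_H$.
\item[(pRes)] $\Proj_P(\chi_H)\in\cC^p(H,P)+\cI_H$ for all $\chi\in\cC^p(G,P)$.
\item[(pInd)] $\tau^G\in\cC^p(G,P)+\cI_G$ for all $\tau\in\cC^p(H,P)$.
\end{description}

His conjecture is \cite[Conjecture 2.10]{Ev1}; its Sylow case is \cite[Conjectures 1.5 and 1.6]{Ev1}.

\begin{conUn}[Evseev]
Properties \textup{(WIRC)}, \textup{(pRes)} and \textup{(pInd)} hold for every finite group $G$ and every $p$-subgroup $P$ of $G$. If $P$ is abelian, then so does \textup{(IRC)}.
\end{conUn}

This statement implies the McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, and the degree congruences predicted by Isaacs and Navarro \cite{IN}. Its connection with picky elements has recently been discussed by Moret\'o \cite[Section 5]{Mor}. The evidence in \cite{Ev1} includes groups of Lie type in defining characteristic, two special cases with abelian defect groups, and computations in small groups. Later, (IRC) was proved for all blocks of symmetric groups \cite{Ev2}. Evseev also found groups for which (IRC) fails, among them a solvable one with $p=2$, and he introduced the weak property (WIRC) to accommodate them. Our first result is that the weak property can fail too.

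\begin{thmA}
Let $p=2$. There is a solvable group $G$ of order $2^5\cdot 3^5$ such that \textup{(WIRC)} fails for $P\in\Syl_2(G)$. In particular, Evseev's conjecture is false.
\end{thmA}

The Sylow $2$-subgroup in this example is the central product $\mathsf Q_8\circ\mathsf D_8$. Most of the paper is spent showing that, among $p$-solvable groups, every failure involves $\mathsf Q_8$. A $p$-group is \emph{quaternion-free} if it has no section isomorphic to $\mathsf Q_8$. Abelian groups and groups of odd order have this property.

\begin{thmB}
Let $G$ be a $p$-solvable group, let $P$ be a quaternion-free $p$-subgroup of $G$ and let $H=\NB_G(P)$. If $B$ is a block of $G$ with defect group $P$ and $b$ is its Brauer correspondent, then there are a height-preserving bijection
\[
F:\Irr(B)\setminus\cI_G\to\Irr(b)\setminus\cI_H
\]
and signs $\epsilon_\chi$ such that
\[
\chi\equiv\epsilon_\chi F(\chi)^G \pmod{\cI_G},\qquad \Proj_P(\chi_H)\equiv\epsilon_\chi F(\chi)\pmod{\cI_H}.
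\]
Moreover, $(G,P)$ satisfies \textup{(IRC)}, \textup{(WIRC)}, \textup{(pRes)} and \textup{(pInd)}.
\end{thmB}

Thus, for $p$-solvable groups, the whole conjecture is true when $p$ is odd, and its abelian case is true for every $p$. No smaller list of excluded sections will do, since (IRC) can fail for $P\cong\mathsf Q_8$.

Recall that a $p$-element is \emph{picky} if only one Sylow $p$-subgroup contains it. Evaluating our congruences gives the following.

\begin{corC}
Let $G$ be $p$-solvable, with a non-normal quaternion-free Sylow $p$-subgroup $P$. Let $H=\NB_G(P)$, and let $p^a$ be the least index $|P:P\cap P^g|$ with $g\notin H$. There are a bijection $F:\Irr(G)\setminus\cI_G\to\Irr(H)\setminus\cI_H$ and signs $\epsilon_\chi$ such that:
\begin{enumerate}
\item $\chi(1)_p=F(\chi)(1)_p$ and $\chi(1)\equiv\epsilon_\chi F(\chi)(1)\pmod{p^a}$;
\item $\chi(g)=\epsilon_\chi F(\chi)(g)$ for every $g\in H$ whose $p$-part is picky in $G$.
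\end{enumerate}
The omitted characters vanish on these elements $g$ and have degree divisible by $p^a$.
\end{corC}

We compare these results with earlier work on $p$-solvable groups. The Alperin--McKay equality is due to Dade \cite{Dade} and to Okuyama and Wajima \cite{OW}, and splendid derived equivalences for abelian defect groups were found by Harris and Linckelmann \cite{HL}. Those theorems make no assertion modulo $\cI_H$. Closest to ours are the theorem of Moret\'o, Navarro and Rizo \cite{MNR}, which for odd $p$ matches the character values at a picky $p$-element, and its extension to subnormalizers by Souza \cite{Sou}. Corollary C handles all picky $p$-sections with one bijection, and allows $p=2$. Theorem B says more than this: the group $\ZZ\Irr(H)/\cI_H$ may have torsion, so the congruences are not detected by the values in (ii), and they have content even when there are no picky elements.

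Our proof starts from the main idea of \cite{Sou}. When $P$ acts coprimely on $K$, the Glauberman correspondence can be stopped at any invariant subgroup between $\CB_K(P)$ and $K$, and one correspondent then serves for many $p$-subgroups at once. Stopping at a well-chosen subgroup lets us split the problem along the factors of a chief factor. The fact that many $p$-subgroups share one correspondent, and one Brauer homomorphism, lets us control the $p'$-elements which centralize them. The Clifford-theoretic reduction follows the pattern of \cite{MNR,Sou}. Those papers finish by quoting the Dade--Turull isomorphism \cite{Dade,Tur}, whereas we have to construct an isomorphism with an additional property. For this we use Ladisch's magic representations \cite{Lad}, which generalize work of Isaacs \cite{Is73}. The classification of finite simple groups is used once, in Proposition \ref{nonabelian}.

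\section{Preliminary results}

Our references are \cite{Is} for characters, \cite{Nav} for blocks and \cite{Th} for lattices. All groups are finite, and they act on the left. We fix a complete discrete valuation ring $\cO\subseteq\CC$ with maximal ideal $\mathfrak p$ and algebraically closed residue field $\FF$ of characteristic $p$, large enough for the groups under discussion.

A \emph{family} in $G$ is a set $\cF$ of $p$-subgroups, possibly empty, which is closed under conjugation and under taking subgroups. For $U\le G$, let $\cI(U)$ be the $\ZZ$-span of the characters induced from the subgroups $J\le U$ whose Sylow $p$-subgroups lie in $\cF$. For virtual characters of $U$, the notation $\alpha\equiv\alpha'$ means that $\alpha-\alpha'\in\cI(U)$.

\begin{lem}\label{ideal}
Let $\cF$ be a family in $G$ and let $U\le G$.
\begin{enumerate}
\item $\cI(U)$ is an ideal of $\ZZ\Irr(U)$. These ideals are preserved by induction and restriction between subgroups of $G$.
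\item A virtual character $\alpha$ of $U$ lies in $\cI(U)$ if and only if $\alpha_{Q\times Y}\in\cI(Q\times Y)$ for all $p$-subgroups $Q\le U$ outside $\cF$ and all $p'$-subgroups $Y\le\CB_U(Q)$. Also, $\sum_{\eta\in\Irr(Y)}\alpha_\eta\times\eta$ lies in $\cI(Q\times Y)$ if and only if every $\alpha_\eta$ lies in $\cI(Q)$.
\item The members of $\cI(U)$ vanish at every $g\in U$ with $\langle g_p\rangle\notin\cF$. Their degrees are divisible by the least of the numbers $|U:Q|_p$, where $Q\le U$ lies in $\cF$.
\item Let $L\unlhd U$. Assume that $JL$ has its Sylow $p$-subgroups in $\cF$ whenever $J\le U$ does, as happens if $L$ is a $p'$-group. If $\alpha\in\cI(U)$ and $\xi\in\Irr(L)$, then the component of $\alpha$ in $\ZZ\Irr(U\mid\xi)$ lies in $\cI(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the formula $\alpha\gamma^U=(\alpha_J\gamma)^U$ and Mackey's formula. For (ii), multiply $\alpha$ by an expression of $1_U$ given by Brauer's induction theorem, and note that every $J\le Q\times Y$ equals $(J\cap Q)\times(J\cap Y)$. Part (iii) follows from the formula for induced characters. In (iv), $\cI(U)$ is spanned by characters $\gamma^U$ with $L\le J$ and $\gamma\in\Irr(J)$, and each of these lies over a single $U$-orbit in $\Irr(L)$.
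\end{proof}

The next lemma is a variant of \cite[Theorem 1.4]{Ev1}.

\begin{lem}\label{green}
Let $H\le G$, and suppose that every $p$-subgroup of $G$ outside $\cF$ fixes exactly one point of $G/H$. Then induction and restriction are mutually inverse isomorphisms between $\ZZ\Irr(H)/\cI(H)$ and $\ZZ\Irr(G)/\cI(G)$.
\end{lem}

\begin{proof}
If $g\notin H$, then $H\cap H^g$ fixes two points, so its Sylow $p$-subgroups lie in $\cF$. Mackey's formula gives $(\alpha^G)_H\equiv\alpha$. Since $(\chi_H)^G=\chi\cdot(1_H)^G$, it remains to see that $(1_H)^G\equiv1_G$. Take $Q\times Y$ as in Lemma \ref{ideal}(ii). The unique fixed point of $Q$ is fixed by $Y$. The stabilizer in $Q\times Y$ of any other point therefore fixes two points, and has its Sylow $p$-subgroup in $\cF$.
\end{proof}

For $L\unlhd G$, let $\cF(G,L)$ be the family of $p$-subgroups $Q$ such that $QL/L$ lies in more than one Sylow $p$-subgroup of $G/L$. If $P\in\Syl_p(G)$ and $H=L\NB_G(P)$, these are the $p$-subgroups with more than one fixed point on $G/H$. With this family, Lemma \ref{green} applies to $H\le M$ whenever $H\le M\le G$, and Lemma \ref{ideal}(iv) applies to $L$.

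We now name the relation that we want to establish. The \emph{defect} of $\chi\in\Irr(G)$ is the exponent of $p$ in $|G|/\chi(1)$. Let $\cF$ be a family in $G$, let $H\le G$, and let $\cX\subseteq\Irr(G)$ and $\cY\subseteq\Irr(H)$. We write $\cX\sim\cY$ if, after discarding some members of $\cX\cap\cI(G)$ and some members of $\cY\cap\cI(H)$, there is a defect-preserving bijection $F$ between the remaining sets such that $\chi\equiv\pm F(\chi)^G$ for all $\chi$. When Lemma \ref{green} applies, we have $\chi\in\cI(G)$ if and only if $F(\chi)\in\cI(H)$, so we may discard all such characters.

\begin{lem}\label{relation}
The relation $\sim$ has the following properties.
\begin{enumerate}
\item It is preserved by enlarging the family and by taking disjoint unions.
\item Let $T\le G$, $\cX\subseteq\Irr(T)$ and $\cY\subseteq\Irr(T\cap H)$, with $\cX\sim\cY$ for a family in $T$ contained in $\cF$. If induction maps $\cX$ injectively into $\Irr(G)$ and $\cY$ injectively into $\Irr(H)$, then the two images are related by $\sim$.
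\item Let $H\le M\le G$, and assume that Lemma \ref{green} applies to $H\le M$. If $\cX\subseteq\Irr(G)$, $\cY\subseteq\Irr(M)$ and $\cZ\subseteq\Irr(H)$ satisfy $\cX\sim\cY$ and $\cY\sim\cZ$, then $\cX\sim\cZ$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear, and (ii) holds because irreducible induction preserves defects. In (iii), compose the two bijections where both are defined. A member of $\cY$ discarded in either relation lies in $\cI(M)$. Its partner in $\cX$, if it has one, lies in $\cI(G)$. Its partner in $\cZ$, if it has one, lies in $\cI(H)$ by Lemma \ref{green}. So these partners may be discarded.
\end{proof}

Suppose next that a $p$-group $P$ acts on a $p'$-group $K$, and put $C=\CB_K(P)$. The Glauberman correspondence is the bijection $\theta\mapsto\theta^*$ from the set $\Irr_P(K)$ of $P$-invariant irreducible characters onto $\Irr(C)$ for which $\theta_C=e\theta^*+p\Delta$, where $p\nmid e$ and $\Delta$ is a character or zero. We need the following form of it.

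\begin{thm}\label{souza}
Let $D$ be a $P$-invariant subgroup with $C\le D\le K$, and let $\theta\in\Irr_P(K)$. Then $\theta_D$ has a unique $P$-invariant irreducible constituent $f_P(\theta)$ of multiplicity prime to $p$, and $f_P(\theta)^*=\theta^*$.
\end{thm}

\begin{proof}
This is part of \cite[Theorem 3.2]{Sou}.
\end{proof}

Let $\Br:\cO K\to\FF C$ be the map which deletes the terms outside $C$ and reduces the others modulo $\mathfrak p$. On $(\cO K)^P$ it is the Brauer homomorphism. Let $e_\theta\in\cO K$ be the central idempotent of $\theta\in\Irr_P(K)$. Comparing coefficients, we see that the idempotent $\Br(e_\theta)$ is a nonzero scalar multiple of the reduction $\bar e_{\theta^*}$. Hence we have the well-known formula
\begin{equation}\label{brauer}
\Br(e_\theta)=\bar e_{\theta^*}.
\end{equation}
We also note that, in the group $KP$,
\begin{equation}\label{intersection}
P\cap P^k=\CB_P(k)\qquad\text{for all }k\in K,
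\end{equation}
since $kxk^{-1}x^{-1}\in P\cap K=1$ for $x\in P\cap P^k$.

\begin{lem}\label{nagao}
Let $K$ be a normal $p'$-subgroup of $G$, let $P\in\Syl_p(G)$ and $H=\NB_G(P)$, and use the family $\cF(G,1)$.
\begin{enumerate}
\item Let $f\in\cO K$ be an $H$-invariant idempotent with $\Br(f)=0$. For every $\cO G$-lattice $\cM$, the character of $H$ on $f\cM$ lies in $\cI(H)$.
\item If $\Irr(G)\sim\Irr(H)$ and $\theta\in\Irr(K)$ is $G$-invariant, then $\Irr(G\mid\theta)\sim\Irr(H\mid\theta^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Modulo $\mathfrak p(\cO K)^P$, the element $f$ is a linear combination of $P$-orbit sums of elements $k\notin\CB_K(P)$. For these, $\CB_P(k)\in\cF(G,1)$ by \eqref{intersection}. As $p\nmid|H:P|$, the identity map of $f\cM$ lies in
\[
\mathfrak p\End_{\cO H}(f\cM)+\sum_R\Tr_R^H\bigl(\End_{\cO R}(f\cM)\bigr),
\]
where $R$ runs over the subgroups of $P$ in $\cF(G,1)$. By Rosenberg's lemma and Higman's criterion, every indecomposable summand of $f\cM$ is $R$-projective for some such $R$. A theorem of Willems (\cite{Wil}, or \cite[Theorem 2.3]{Ev1}) states that the character of an $R$-projective lattice is an integral combination of characters induced from subgroups having a Sylow $p$-subgroup inside $R$. This gives (i).

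(ii) Let $\chi\notin\cI(G)$ be matched with $\tau\notin\cI(H)$, so that $\chi_H\equiv\pm\tau$. If $\chi$ lies over $\theta$, apply (i) to $f=e_\theta(1-e_{\theta^*})$, using \eqref{brauer}. It shows that $\tau$ is congruent to a virtual character all of whose constituents lie over $\theta^*$. By Lemma \ref{ideal}(iv), $\tau$ lies over $\theta^*$. If $\chi$ does not lie over $\theta$, the same argument with $f=(1-e_\theta)e_{\theta^*}$ shows that $\tau$ does not lie over $\theta^*$.
\end{proof}

\section{Multiplicity modules for the Glauberman correspondence}

A \emph{quadruple} $(H,K,D,\theta)$ consists of a group $H$ with a normal Sylow $p$-subgroup $P$, a $p'$-group $K$ on which $H$ acts, an $H$-invariant subgroup $D$ of $K$ containing $C=\CB_K(P)$, and an $H$-invariant character $\theta\in\Irr(K)$. We fix one throughout this section. The character $\varphi=f_P(\theta)\in\Irr(D)$ is $H$-invariant by the uniqueness in Theorem \ref{souza}, and $e=[\theta_D,\varphi]$ is prime to $p$.

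We call $Q\le P$ \emph{tight} if $\CB_K(Q)=C$. The subgroups of $P$ which are not tight form a family in $H$, and all congruences attached to a quadruple refer to this family.

Since $K$ is a $p'$-group, $\cO Ke_\theta=\End_\cO(\cU)$ for a lattice $\cU$ affording $\theta$. We can write $e_\varphi\cU=\cV\otimes\cW$, where $\cV$ affords $\varphi$ and the multiplicity module $\cW$ is $\cO$-free of rank $e$. The centralizer of $D$ in $e_\varphi\cO Ke_\theta e_\varphi$ is the matrix algebra
\[
A=\End_\cO(\cW),
\]
and $H$ acts on it.

If $Q$ is tight, then $\Br$ is also the Brauer homomorphism of $Q$, so it is multiplicative on $(\cO K)^Q$. By \eqref{brauer} and Theorem \ref{souza}, it sends $1_A=e_\theta e_\varphi$ to $\bar e_{\theta^*}$. Since $A$ commutes with $C$, the image of $A^Q$ lies in the centre of the matrix algebra $\FF C\bar e_{\theta^*}$. We may therefore define an $\cO$-algebra homomorphism
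\[
\beta:A^Q\to\FF\qquad\text{by}\qquad \Br(a)=\beta(a)\bar e_{\theta^*}.
\]
The value $\beta(a)$ does not depend on which tight subgroup fixes $a$, and $\beta(h(a))=\beta(a)$ for $h\in H$.

A \emph{lift} is a homomorphism $\sigma:H\to A^\times$ such that $\sigma(h)a\sigma(h)^{-1}=h(a)$ for all $h\in H$ and $a\in A$. This is an integral version of the magic representations of \cite{Lad}. Its \emph{character} $\psi$ is the character of $H$ on $\cW$. If $y\in H$ centralizes $Q$, then $\sigma(y)\in A^Q$. We say that the quadruple is \emph{neat} if it has a lift with
\[
\psi\equiv\pm1_H .
\]
Since a lift may be multiplied by any linear character, it is enough to find one with $\psi\equiv\pm\lambda$ for some linear $\lambda$.

Suppose that the action of $H$ factors through a homomorphism $H\to\tilde H$ which maps $P$ onto the normal Sylow $p$-subgroup of $\tilde H$. If $(\tilde H,K,D,\theta)$ is a neat quadruple, then so is $(H,K,D,\theta)$, by restriction and inflation. In particular, we may always assume that $H$ acts faithfully.

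\begin{lem}\label{unit}
Let $\sigma$ be a lift with character $\psi$, and let $Q$ be tight.
\begin{enumerate}
\item $\psi_Q\overline{\psi_Q}\equiv1_Q$.
\item If $Y\le\CB_H(Q)$ is a $p'$-subgroup and $\beta(\sigma(y))=1$ for all $y\in Y$, then $\psi_{Q\times Y}\equiv\psi_Q\times1_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i\in A^Q$ be an idempotent, and let $\psi_i$ be the character of $Q$ on $i\cW$. Then $iA=\Hom_\cO(\cW,i\cW)$ affords $\psi_i\overline{\psi_Q}$. The map
\[
x\mapsto i\Bigl(\frac1{|D|}\sum_{d\in D}dxd^{-1}\Bigr)1_A
\]
is a $Q$-equivariant projection of $\cO K$ onto $iA$. A direct summand of a permutation lattice for a $p$-group is a permutation lattice, so $iA$ has a $Q$-stable basis $\Omega$.

Let $R\le Q$ be tight. The number of fixed points of $R$ on $\Omega$ is the dimension of the Brauer quotient of $iA$ at $R$ (see \cite[\S27]{Th}). As $iA$ is a summand of $\cO K$, this is the dimension of $\Br((iA)^R)$. We have $\beta(a)=\beta(i)\beta(a)$ for $a\in(iA)^R$, and $i\in(iA)^R$. So the number of fixed points is $0$ if $\beta(i)=0$, and $1$ if $\beta(i)=1$. In the first case no point of $\Omega$ has a tight stabilizer. In the second, one point is fixed by $Q$ and no other point has a tight stabilizer. Taking $i=1_A$ proves (i). If $\beta(i)=0$, we obtain
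\[
\psi_i\equiv\psi_i\overline{\psi_Q}\psi_Q\equiv0 .
\]

For (ii), write $\psi_{Q\times Y}=\sum_\eta\alpha_\eta\times\eta$. Then $\alpha_\eta=\psi_i$, where $i$ is the image under $\sigma$ of a primitive idempotent of $\cO Ye_\eta$. By hypothesis, $\beta\circ\sigma$ is the augmentation map $\cO Y\to\FF$, so $\beta(i)=0$ for $\eta\ne1_Y$. Hence $\alpha_\eta\equiv0$ for $\eta\neq1_Y$, and consequently $\alpha_{1_Y}\equiv\psi_Q$.
\end{proof}

We call a lift \emph{normalized} if its determinant is trivial on $P$. As $p\nmid e$, any lift can be normalized by multiplying it by a power of the $p$-part of its determinant.

\begin{lem}\label{sylow}
Let $\sigma$ be a normalized lift with character $\psi$. Then $\psi_P\equiv\epsilon\nu$, for a sign $\epsilon$ and a linear character $\nu$ of $P$ with $\nu^2=1_P$, in each of these cases:
\begin{enumerate}
\item $p$ is odd, so that $\nu=1_P$;
\item $p=2$ and $P$ is cyclic;
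\item $p=2$, $P$ is dihedral of order at least $8$, and the tight subgroups are those containing $\ZB(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $C=K$, then $e=1$ and $\psi_P=1_P$. So assume that the trivial subgroup is not tight.

We first show that $\psi_P$ is rational-valued. Let $\gamma$ be an automorphism of $\CC$ fixing all $p'$-roots of unity. Acting on coefficients in $\CC K$, it induces a semilinear automorphism of the matrix algebra $\CC\otimes_\cO A$ which commutes with $P$. Thus $\gamma\circ\sigma_P$ and $\sigma_P$ induce the same action and both have determinant $1$. They differ by a linear character of $P$ of order dividing $e$, so they are equal. Hence $\gamma$ fixes $\psi_P$, and the claim follows. By Lemmas \ref{unit}(i) and \ref{ideal}(iii), we now have $\psi_P^2\equiv1_P$, and $\psi(x)=\pm1$ whenever $\langle x\rangle$ is tight.

(i) Degrees in $\cI(P)$ are divisible by $p$, so $e\equiv\epsilon\pmod p$ for a sign $\epsilon$. Put $\alpha=1_P-\epsilon\psi_P$. Its values are integers divisible by $p$. If $\langle x\rangle$ is tight, then $\alpha(x)\in\{0,2\}$, so $\alpha(x)=0$.

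For a cyclic subgroup $R=\langle x_R\rangle$ of $P$, let $\gamma_R$ be the function on $R$ with value $|R|$ on generators and $0$ elsewhere. It is a virtual character, and $\sum_R(\gamma_R)^P=|P|1_P$ (see \cite[\S9.4]{Se}). Therefore
\[
|P|\alpha^m=\sum_R\alpha(x_R)^m(\gamma_R)^P\qquad(m\ge1),
\]
and no tight $R$ contributes to this sum. It follows that $|P|\alpha\equiv0$, and that $\alpha^m\equiv0$ as soon as $|P|$ divides $p^m$. On the other hand, $\alpha^2\equiv2\alpha$, so $\alpha^m\equiv2^{m-1}\alpha$. Since $|P|$ is odd, $\alpha\equiv0$.

(ii) The subgroups which are not tight are the subgroups of some $R<P$, and $\psi$ takes the values $\pm1$ on $P\setminus R$. Being rational, $\psi_P$ is an integral combination of the characters $(1_S)^P$ with $S\le P$. If $x$ is a square in $P$ and $(1_S)^P(x)\ne(1_S)^P(x^2)$, then $4$ divides $|P:S|$. Hence $\psi(x)\equiv\psi(x^2)\pmod4$ for all squares $x$. As $\psi(x)$ depends only on the order of $x$, we conclude that $\psi$ is constant on the squares outside $R$, and also on the generators of $P$. So $\psi_P-\epsilon\nu$ vanishes outside $R$, for suitable $\epsilon$ and $\nu$. The multiplicity of $\lambda\in\Irr(P)$ in this difference depends only on $\lambda_R$, which means that the difference is induced from a virtual character of $R$.

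(iii) Let $P_0$ be the cyclic maximal subgroup of $P$. Its nontrivial subgroups are tight, so the argument of (ii) gives $\epsilon$ and $\nu\in\Irr(P_0)$ such that $\nu^2=1$ and $\psi=\epsilon\nu$ on $P_0\setminus\{1\}$. Extend $\nu$ to a linear character of $P$. Then $\delta=\psi_P-\epsilon\nu$ has even values. Let $s$ and $t$ represent the two classes in $P\setminus P_0$. The character $(1_{\langle s\rangle})^P$ has value $2$ at $s$ and vanishes on the other nontrivial classes, and similarly for $t$. Therefore
\[
\delta-\tfrac12\delta(s)(1_{\langle s\rangle})^P-\tfrac12\delta(t)(1_{\langle t\rangle})^P
\]
is an integral multiple of the regular character. Thus $\delta\equiv0$.
\end{proof}

Combining Lemmas \ref{ideal}(ii), \ref{unit}(ii) and \ref{sylow}(i), we obtain a criterion for neatness.

\begin{lem}\label{criterion}
Let $p$ be odd. Suppose that there is a normalized lift $\sigma$ such that $\beta(\sigma(y))=1$ for every $p'$-element $y\in H$ with $\CB_P(y)$ tight. Then the quadruple is neat. \qed
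\end{lem}

It remains to produce lifts.

\begin{lem}\label{existence}
Let $R\unlhd H$ be a tight subgroup such that $H/P\CB_H(R)$ is cyclic. Then there is a normalized lift $\sigma$ with $\beta(\sigma(y))=1$ for all $p'$-elements $y\in\CB_H(R)$.
\end{lem}

\begin{proof}
Let $\hat H$ be the group of pairs $(h,s)\in H\times A^\times$ such that $\det s=1$ and conjugation by $s$ is the action of $h$ on $A$. Every automorphism of $A$ is inner and every unit of $\cO$ is an $e$th power. So $\hat H$ is a central extension of $H$ by the $p'$-group of $e$th roots of unity. It has a normal Sylow $p$-subgroup $\hat P\cong P$ and a $p$-complement $X$.

Let $Y\unlhd X$ consist of the pairs $(h,s)\in X$ with $h\in\CB_H(R)$. Then $X/Y\cong H/P\CB_H(R)$ is cyclic. Since $Y$ centralizes the copy of $R$ in $\hat P$, we have $s\in A^R$ for $(h,s)\in Y$. The map $(h,s)\mapsto\beta(s)$ is an $X$-invariant homomorphism $Y\to\FF^\times$, and it lifts uniquely to a linear character $Y\to\cO^\times$. This character is $X$-invariant, so it extends to a linear character $\lambda$ of $X\cong\hat H/\hat P$.

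We have $\lambda(1,\zeta)=\zeta$ for every $e$th root of unity $\zeta$. Hence $\sigma(h)=\lambda(h,s)^{-1}s$ is a well-defined normalized lift, and $\beta\circ\sigma$ is $1$ on the image of $Y$. That image is a $p$-complement of $\CB_H(R)$, so it contains a conjugate of each $p'$-element of $\CB_H(R)$.
\end{proof}

\begin{pro}\label{primitive}
Suppose that there is a cyclic subgroup $R\le P$, normal in $H$, such that the tight subgroups are exactly those containing $R$. If $p=2$, assume also that $P$ is cyclic, or that $P$ is dihedral of order at least $8$ and $R=\ZB(P)$. Then the quadruple is neat.
\end{pro}

\begin{proof}
If $p$ is odd, then $\Aut(R)$ is cyclic, and Lemmas \ref{existence} and \ref{criterion} apply. If $p=2$, then $\Aut(P)$ is a $2$-group, so $H=P\times X$ for a group $X$ of odd order. By Lemmas \ref{unit}(ii) and \ref{sylow}, the lift given by Lemma \ref{existence} satisfies $\psi\equiv\psi_P\times1_X\equiv\epsilon(\nu\times1_X)$.
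\end{proof}

\section{Chief factors in groups of $p$-length 1}

We now reduce the action on a chief factor to Proposition \ref{primitive} and to one further case, in which $P$ only permutes the factors. Tensor induction plays a similar role in Puig's study of sources of simple modules for $p$-solvable groups (see \cite[\S30]{Th}). Graded tensor powers, which we use to handle virtual characters, appear in \cite{Mar,Ev2}.

Until Theorem \ref{lengthone}, $H$ is a group with a normal Sylow $p$-subgroup $P$, acting on a $p'$-group $K$ and fixing $\theta\in\Irr(K)$. We write $C=\CB_K(P)$, and $Z$ denotes a subgroup of $\ZB(K)$ centralized by $H$. By coprime action, if a $p$-subgroup of $H$ fixes a coset $kZ$, then it fixes $k$.

\begin{lem}\label{tensor}
Let $K_1,\dots,K_n$ be pairwise commuting subgroups of $K$ which contain $Z$ and are transitively permuted by $H$, with $K/Z=K_1/Z\times\dots\times K_n/Z$. Let $H_1$ be the stabilizer of $K_1$, and let $\theta_1$ be the irreducible constituent of $\theta_{K_1}$. If $(H_1,K_1,D_1,\theta_1)$ is a neat quadruple and $D$ is the product of the $H$-conjugates of $D_1$, then $(H,K,D,\theta)$ is a neat quadruple.
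\end{lem}

\begin{proof}
Choose $t_i\in H$ with $t_i(K_1)=K_i$. Let $P_i,D_i,\theta_i,\varphi_i,A_i$ be the images under $t_i$ of the objects attached to the first quadruple. Thus $P_i$ is the stabilizer of $K_i$ in $P$. If $c\in C$, then its component in $K_i/Z$ is fixed by $P_i$. Hence $C\le D$, and $(H,K,D,\theta)$ is a quadruple.

The irreducible character $\varphi_1\cdots\varphi_n$ of the central product $D$ is $H$-invariant, and its multiplicity in $\theta_D$ is $[(\theta_1)_{D_1},\varphi_1]^n$. By Theorem \ref{souza}, it is $f_P(\theta)$. So the multiplication isomorphism $\bigotimes_i\cO K_ie_{\theta_i}\to\cO Ke_\theta$ restricts to an $H$-equivariant isomorphism $\bigotimes_iA_i\to A$. Let $\sigma_1$ be a lift for $H_1$ with character $\psi_1\equiv\epsilon1_{H_1}$. Its tensor induction to $H$ is then a lift, with character
\begin{equation}\label{cycles}
\psi(h)=\prod_i\psi_1(t_i^{-1}h^{n_i}t_i).
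\end{equation}
Here $i$ runs over representatives of the cycles of $h$ on $\{1,\dots,n\}$, and $n_i$ is the length of the cycle.

Write $\psi_1=\epsilon1_{H_1}+\sum_j\epsilon_j\alpha_j^{H_1}$, where the $\epsilon_j$ are signs and $\alpha_j$ is a character of a subgroup $J_j$ whose Sylow $p$-subgroup is not tight for $K_1$. Let $\cM$ be the direct sum of $\CC H_1$-modules affording $1_{H_1}$ and the $\alpha_j^{H_1}$, each summand being declared even or odd according to its sign. The supertrace of $H_1$ on $\cM$ is $\psi_1$. Moreover, $\cM=\bigoplus_{\omega\in\Omega}\cM_\omega$, where the summands are permuted as the points of the $H_1$-set
\[
\Omega=\{\omega_0\}\sqcup\bigsqcup_jH_1/J_j,
\]
and $\dim\cM_{\omega_0}=1$.

Let $H$ act on $\cM^{\otimes n}$ by tensor induction, with a sign $-1$ whenever two odd vectors are interchanged. Its supertrace is given by \eqref{cycles}, so it equals $\psi$. The summands of $\cM^{\otimes n}$ are permuted as the points of $\Omega^n$. The point $(\omega_0,\dots,\omega_0)$ contributes $\pm\lambda$ to $\psi$, for a linear character $\lambda$. Every other orbit contributes a virtual character induced from a point stabilizer. It is enough to show that the Sylow $p$-subgroup $Q$ of such a stabilizer is not tight.

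Some coordinate of the point, say the $i$th, differs from $\omega_0$. Then $Q\cap P_i$ is not tight for $K_i$, so it fixes some $k\in K_i$ which $P_i$ does not fix. The product of the elements $x(k)$, with $x$ running over a left transversal of $Q\cap P_i$ in $Q$, is fixed by $Q$. Its component in $K_i/Z$ is $kZ$, so it is not in $C$.
\end{proof}

\begin{pro}\label{abelian}
Suppose that $K/Z$ is elementary abelian and irreducible under $H$, that $C=Z$, and that $P$ is quaternion-free. Then $(H,K,Z,\theta)$ is neat.
\end{pro}

\begin{proof}
We use induction on $|K|$. We may assume that $H$ acts faithfully on $K$, so that $P$ acts faithfully on $K/Z$.

Suppose first that $P$ contains a noncyclic abelian subgroup $R\unlhd H$. Collect the irreducible $R$-submodules of $K/Z$ according to their kernels. This gives $K/Z=K_1/Z\times\dots\times K_n/Z$, where the constituents of $K_i/Z$ have kernel $R_i$ and the $R_i$ are distinct. Each $R/R_i$ is cyclic and $\bigcap_iR_i=1$, so $n>1$. Commutation defines an $R$-homomorphism $K_i/Z\to\Hom(K_j/Z,Z)$. The constituents of the target have kernel $R_j$, so $[K_i,K_j]=1$ for $i\ne j$.

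By irreducibility, $H$ permutes the $K_i$ transitively, and the stabilizer $H_1$ is irreducible on $K_1/Z$. If $P_1=P\cap H_1$ fixed some $k\in K_1\setminus Z$, then the product of its images under a transversal of $P_1$ in $P$ would lie in $C\setminus Z$. Thus $\CB_{K_1}(P_1)=Z$, and we finish by induction and Lemma \ref{tensor}.

We may now assume that every characteristic abelian subgroup of $P$ is cyclic. By a theorem of P.~Hall \cite[Theorem 5.4.9]{Gor}, $P$ is a central product of two groups. The first is trivial or extraspecial. The second is cyclic or, if $p=2$, dihedral, semidihedral or generalized quaternion of order at least $16$. Now $\mathsf Q_8$ is contained in the semidihedral and generalized quaternion groups, in $\mathsf D_8\circ\mathsf C_4$, and in every extraspecial $2$-group other than $\mathsf D_8$. So if $p=2$, then $P$ is cyclic, or dihedral of order at least $8$.

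Note that $P\ne1$, and let $R$ be the subgroup of order $p$ in the cyclic group $\ZB(P)$. Its fixed points on $K/Z$ form a proper $H$-submodule, so $R$ is tight. Let $Q\le P$ with $R\not\le Q$, and let $1\ne x\in Q$. Then $x$ is conjugate in $P$ to $xz$ for some $1\neq z\in R$. For odd $p$, this is because $x\notin\ZB(P)$ and $P'\le R$. For $p=2$, it is because $x$ is a noncentral involution of a dihedral group.

Let $\omega$ be the Brauer character of $P$ on $K/Z$. It is an ordinary character, since the action is coprime, and none of its irreducible constituents has $R$ in its kernel. Hence $\omega$ vanishes on $Q\setminus\{1\}$, and $[\omega_Q,1_Q]>0$. So $Q$ is not tight, and Proposition \ref{primitive} applies.
\end{proof}

For nonabelian chief factors we use the freedom to choose $D$.

\begin{pro}\label{nonabelian}
Suppose that $K/Z$ is a direct product of nonabelian simple groups which are transitively permuted by $H$, and that $C\ne K$. Then $(H,K,D,\theta)$ is a neat quadruple for some $D<K$.
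\end{pro}

\begin{proof}
By the Feit--Thompson theorem, $p$ is odd. Let $K_1/Z,\dots,K_n/Z$ be the simple factors. For $i\ne j$, commutation gives a homomorphism from the perfect group $K_i/Z$ to $\Hom(K_j/Z,Z)$, so $[K_i,K_j]=1$. Let $H_1$ be the stabilizer of $K_1$ and $P_1=P\cap H_1$.

Assume first that $P_1$ acts nontrivially on $K_1$. Its image in $\Aut(K_1)$ acts faithfully on $K_1/Z$. By the classification, a $p$-group of automorphisms of a simple $p'$-group is cyclic (see \cite[Theorem 7.1.2]{GLS}). The subgroups of a cyclic $p$-group are characteristic and form a chain, so Proposition \ref{primitive} applies to the image of $H_1$, with $D_1=\CB_{K_1}(P_1)<K_1$. Lemma \ref{tensor} gives the result.

Assume now that $P_1$ centralizes $K_1$. We show that $(H,K,C,\theta)$ is neat. Applying Lemma \ref{tensor} to the products of the $K_i$ over the $P$-orbits, we may assume that $P$ is transitive on the $K_i$. Then $n$ is a power of $p$.

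All elements of $P$ which map $K_1$ to $K_i$ induce the same isomorphism $\iota_i:K_1\to K_i$. Let $\Gamma$ be the group of automorphisms of $K_1$ which centralize $Z$ and fix the constituent $\theta_1$ of $\theta_{K_1}$. Then $\Gamma\times\Sym(n)$ acts faithfully on $K$ by
\[
(\gamma,\pi):\iota_i(k)\mapsto\iota_{\pi(i)}(\gamma(k)),
\]
and it fixes $\theta$. Let $h\in H$, and let $x\in P$ induce $\iota_i$. Since $hxh^{-1}\in P$, we have
\[
h\iota_i=(hxh^{-1})h|_{K_1}=\iota_{h(i)}\iota_{h(1)}^{-1}h|_{K_1}.
\]
So $H$ acts through $\Gamma\times\Sym(n)$, and $P$ acts through the second factor. We may replace $H$ by the product of its two projections. Thus $H=Y\times\bar H$, where $Y\le\Gamma$ is a $p'$-group and $P\le\bar H\le\Sym(n)$.

The group $C$ consists of the elements $z\prod_i\iota_i(k)$ with $z\in Z$ and $k\in K_1$, so $\bar H$ centralizes it. We have $\cU=\cU_1^{\otimes n}$, where $\cU_1$ affords $\theta_1$. Permuting the tensor factors gives a homomorphism $\bar H\to(\cO Ke_\theta)^\times$ which induces the action of $\bar H$. Its image commutes with $C$. Multiplying by $e_{\theta^*}$ and normalizing, we obtain a normalized lift $\sigma_2$ for $\bar H$.

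Lemma \ref{existence}, applied to $Y\times P$ with $R=P$, provides a homomorphism $\sigma_1:Y\to(A^P)^\times$ which induces the action of $Y$ and satisfies $\beta\circ\sigma_1=1$. Let $y\in Y$ and $h\in\bar H$. Then $h(\sigma_1(y))$ and $\sigma_1(y)$ induce the same automorphism of $A$, so $h(\sigma_1(y))=\zeta\sigma_1(y)$ with $\zeta^{|Y|}=1$. Applying $\beta$ gives $\zeta\equiv1\pmod{\mathfrak p}$, whence $\zeta=1$. So the images of $\sigma_1$ and $\sigma_2$ commute, and $\sigma(y,h)=\sigma_1(y)\sigma_2(h)$ is a normalized lift.

Finally, let $(y,h)$ be a $p'$-element centralizing a tight subgroup $Q$. Then $Q$ is transitive on $\{1,\dots,n\}$, as otherwise it would fix a non-diagonal element of $K/Z$. So $\langle h\rangle$ is semiregular, its order divides $n$, and $h=1$. Hence $\beta(\sigma(y,h))=1$, and Lemma \ref{criterion} applies.
\end{proof}

We can now compare characters. The passage from a lift to a bijection is that of \cite[Section 4]{Lad}, and we include the short argument.

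\begin{thm}\label{lengthone}
Let $K$ be a normal $p'$-subgroup of $G$, let $P\in\Syl_p(G)$ and $H=\NB_G(P)$, and suppose that $G=KH\ne H$. Assume that $K/Z$ is a chief factor of $G$ for some $Z\le K\cap\ZB(G)$, and that $P/\CB_P(K)$ is quaternion-free. Let $\theta\in\Irr(K)$ be $G$-invariant. Then there is an $H$-invariant subgroup $D$ with $\CB_K(P)\le D<K$ such that
\[
\Irr(G\mid\theta)\sim\Irr(DH\mid\varphi)
\]
for the family $\cF(G,1)$, where $\varphi=f_P(\theta)\in\Irr(D)$.
\end{thm}

\begin{proof}
We have $K\cap H=\CB_K(P)=C<K$. The Sylow $p$-subgroups of $G$ are the $P^k$ with $k\in K$. So, by \eqref{intersection}, a subgroup of $P$ lies in $\cF(G,1)$ exactly when it is not tight. If $K/Z$ is abelian, then $H$ is irreducible on it and $C=Z$. Otherwise $H$ permutes its simple factors transitively. Propositions \ref{abelian} and \ref{nonabelian}, applied to the image of $H$ in $\Aut(K)$, give $D<K$ and a lift $\sigma$ for $(H,K,D,\theta)$ with $\psi\equiv\epsilon1_H$.

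Since $C$ acts trivially on $A$, we have $\psi_{P\times C}=\psi_P\times\zeta$ for a linear character $\zeta$ of $C$. As $1_P\notin\cI(P)$, Lemma \ref{ideal}(ii) forces $\zeta=1_C$. Writing $M=DH$, we may thus regard $\sigma$ as a representation of $H/C\cong M/D\cong G/K$.

Extend scalars to $\CC$. Let $\mathcal P$ be a projective representation of $G$ on $\cU$ associated with $\theta$, with factor set $\alpha$ on $G/K$. For $m\in M$, the operator $\mathcal P(m)$ preserves $e_\varphi\cU=\cV\otimes\cW$, and conjugation by it is the action of $m$ on $A$. Its restriction to $e_\varphi\cU$ is therefore $\mathcal Q(m)\otimes\sigma(m)$, for a unique operator $\mathcal Q(m)$ on $\cV$. Then $\mathcal Q$ is a projective representation of $M$ associated with $\varphi$, with the same factor set $\alpha$.

Let $\mathcal R$ run over the irreducible projective representations of $G/K$ with factor set $\alpha^{-1}$, up to similarity. By Clifford theory (see \cite[Theorems 8.16 and 8.18]{Nav}), sending the character $\chi$ of $\mathcal P\otimes\mathcal R$ to the character $F(\chi)$ of $\mathcal Q\otimes\mathcal R$ is a bijection $\Irr(G\mid\theta)\to\Irr(M\mid\varphi)$. It preserves defects, since $\theta(1)$, $\varphi(1)$ and $|G:M|$ are prime to $p$.

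By construction, the part of $\chi_M$ lying over $\varphi$ is $\psi F(\chi)$. By \eqref{brauer} and Theorem \ref{souza}, we have $\Br(e_\theta(1-e_\varphi))=0$. Lemma \ref{nagao}(i) now yields
\[
\chi_H\equiv\psi\,F(\chi)_H\equiv\epsilon F(\chi)_H .
\]
Applying Lemma \ref{green} to $H\le G$ and to $H\le M$, we get
\[
\chi\equiv(\chi_H)^G\equiv\epsilon\bigl((F(\chi)_H)^M\bigr)^G\equiv\epsilon F(\chi)^G. \qedhere
\]
\end{proof}

\section{Proof of Theorem B}

Theorem B and Corollary C are both consequences of the next result, which we prove at the end of this section.

\begin{thm}\label{key}
Let $L\unlhd G$, and suppose that $G/L$ is $p$-solvable with quaternion-free Sylow $p$-subgroups. Let $P\in\Syl_p(G)$ and $H=L\NB_G(P)$. Then $\Irr(G)\sim\Irr(H)$ for the family $\cF(G,L)$.
\end{thm}

\begin{proof}[Proof of Corollary C]
For the family $\cF(G,1)$, we have $\cI(G)=\cI_G$ and $\cI(H)=\cI_H$. Theorem \ref{key} with $L=1$ and Lemma \ref{green} give a bijection $F$ which preserves $p$-parts of degrees and satisfies $\chi_H-\epsilon_\chi F(\chi)\in\cI_H$. Now use Lemma \ref{ideal}(iii).
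\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\cF$ be the family of $G$-conjugates of members of $\cS$, so that $\cI(G)=\cI_G$. We first show that $\Irr(B)\sim\Irr(b)$ for $\cF$, by induction on $|G|$.

Let $K=\OB_{p'}(G)$. By the Fong--Reynolds theorem \cite[Theorem 9.14]{Nav}, there are $\theta\in\Irr(K)$ and a block $B_1$ of $T=G_\theta$ covering $\theta$, such that $B_1^G=B$ and induction is a bijection $\Irr(B_1)\to\Irr(B)$. After conjugating, $P$ is a defect group of $B_1$. The Glauberman correspondence commutes with the action of $H$, so $\NB_T(P)=H_\theta=H_{\theta^*}$.

Let $b_1$ be the Brauer correspondent of $B_1$ in $\NB_T(P)$. Applying the Brauer homomorphism to the equation $e_{B_1}=e_{B_1}e_\theta$ of central idempotents, we see from \eqref{brauer} that $b_1$ covers $\theta^*$. By the Fong--Reynolds theorem again, $b_1^H$ has defect group $P$ and induction is a bijection $\Irr(b_1)\to\Irr(b_1^H)$. Since $(b_1^H)^G=(b_1^T)^G=B$, we have $b_1^H=b$.

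If $T<G$, the claim follows from induction and Lemma \ref{relation}(ii). If $T=G$, then Fong's theorem \cite[Theorem 10.20]{Nav} gives $P\in\Syl_p(G)$ and $\Irr(B)=\Irr(G\mid\theta)$. Then $\Irr(b)=\Irr(H\mid\theta^*)$ by \eqref{brauer}, and $\cF=\cF(G,1)$. The claim follows from Theorem \ref{key} and Lemma \ref{nagao}(ii).

By \cite[Theorem 2.6]{Ev1}, the maps $\tau\mapsto\tau^G$ and $\chi\mapsto\Proj_P(\chi_H)$ induce mutually inverse isomorphisms between
\[
\frac{\ZZ\Irr(H,P)}{\cI_H\cap\ZZ\Irr(H,P)}\qquad\text{and}\qquad\frac{\ZZ\Irr(G,P)+\cI_G}{\cI_G}.
\]
In particular, $\tau\in\Irr(b)$ lies in $\cI_H$ if and only if $\tau^G\in\cI_G$. So the characters discarded from $\Irr(b)$ lie in $\cI_H$, and for a matched pair we have $\chi\in\cI_G$ if and only if $F(\chi)\in\cI_H$. This gives the bijection in the statement, and both congruences. It preserves heights because it preserves defects.

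Since $P\notin\cS$, the degrees of the members of $\cI_U$ are divisible by $p|U:P|_p$, for $U\in\{G,H\}$. Hence no character of height zero in $B$ or $b$ is omitted. Every block of $H$ with a defect group inside $P$ has defect group $P$, as $P\unlhd H$. So Brauer's first main theorem yields (IRC), (WIRC) and (pInd). It also yields (pRes) for the characters in blocks with defect group $P$.

Finally, let $\chi\in\Irr(G)$ lie in a block with defect group $Q<P$. Then $Q=\OB_p(\NB_G(Q))$ and $Q<\NB_P(Q)$, so $\NB_G(Q)\not\le H$. Hence $Q\in\cS$. A lattice affording $\chi$ is $Q$-projective, so $\chi\in\cI_G$ by the theorem of Willems quoted in Lemma \ref{nagao}. Therefore $\Proj_P(\chi_H)\in\cI_H$, which completes the proof of (pRes).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Write $\cF=\cF(G,L)$. By Lemma \ref{ideal}(iv), the conclusion of the theorem implies that
\begin{equation}\label{over}
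\Irr(G\mid\xi)\sim\Irr(H\mid\xi)
\end{equation}
for each $G$-invariant $\xi\in\Irr(L)$. Indeed, if $\chi\equiv\pm\tau^G$ and exactly one of $\chi$ and $\tau$ lies over $\xi$, then $\chi\in\cI(G)$. We argue by induction on $|G:L|$, and may assume that $H<G$.

\smallskip
\emph{Step 1: reduction to a supplemented chief factor.}
Let $K/L$ be a chief factor of $G$ and put $M=KH=K\NB_G(P)$. Both $\cF(G,K)$ and $\cF(M,L)$ are contained in $\cF$. By induction, $\Irr(G)\sim\Irr(M)$. If $M<G$, then also $\Irr(M)\sim\Irr(H)$, and Lemma \ref{relation}(iii) finishes the proof. So we assume that $G=KH$. Then $K/L$ is a $p'$-group, since otherwise $K\le LP\le H$.

\smallskip
\emph{Step 2: reduction to an invariant character of $L$.}
Let $\Xi$ be the set of $\xi\in\Irr(L)$ such that the Sylow $p$-subgroups of $H_\xi$ are not in $\cF$. By the Clifford correspondence, every character in $\Irr(H)\setminus\cI(H)$ lies over a member of $\Xi$. So does every character in $\Irr(G)\setminus\cI(G)$, since we may choose $\xi$ below it so that $P$ contains a Sylow $p$-subgroup of $G_\xi$.

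Let $\xi\in\Xi$ and $Q\in\Syl_p(H_\xi)$. As $Q$ has only one fixed point on $G/H$, the inclusion $Q^g\le H$ implies $g\in H$. In particular $\NB_G(Q)\le H$, so $Q\in\Syl_p(G_\xi)$. Since $H_\xi/L$ has a normal Sylow $p$-subgroup, the Frattini argument gives $H_\xi=L\NB_{G_\xi}(Q)$. If also $\xi^g\in\Xi$, then $Q^{gt}\le H$ for some $t\in G_{\xi^g}$, by Sylow's theorem. Thus $gt\in H$, and $\xi^g=\xi^{gt}$ is $H$-conjugate to $\xi$.

By Lemma \ref{relation}(i), it is now enough to prove \eqref{over} for each $\xi\in\Xi$. If $G_\xi<G$, induction gives $\Irr(G_\xi\mid\xi)\sim\Irr(H_\xi\mid\xi)$ for $\cF(G_\xi,L)$. This family is contained in $\cF$, because $G_\xi/H_\xi$ embeds in $G/H$. The Clifford correspondence and Lemma \ref{relation}(ii) then give \eqref{over}. So we assume that $\xi$ is $G$-invariant.

\smallskip
\emph{Step 3: reduction to central $L$.}
An isomorphism of character triples commutes with induction between subgroups containing $L$, and it preserves ratios of degrees. For $U\in\{G,H\}$, the group $\cI(U)\cap\ZZ\Irr(U\mid\xi)$ is spanned by the characters $\gamma^U$, where $L\le J\le U$, $\gamma\in\Irr(J\mid\xi)$, and a Sylow $p$-subgroup of $J/L$ lies in more than one Sylow $p$-subgroup of $G/L$. So \eqref{over} is invariant under isomorphisms of $(G,L,\xi)$, and these do not change $G/L$. By \cite[Theorem 11.28]{Is}, it suffices to prove the theorem when $L\le\ZB(G)$ and $G=KH$.

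\smallskip
\emph{Step 4: the central case.}
Now $H=\NB_G(P)$ and $\cF=\cF(G,1)$. Also $K=K_0\times L_p$, where $K_0=\OB_{p'}(K)$ and $L_p\in\Syl_p(L)$. Thus $G=K_0H$, the group $K_0/(K_0\cap L)$ is a chief factor of $G$, and $P/\CB_P(K_0)$ is quaternion-free.

Let $\chi\in\Irr(G)\setminus\cI(G)$. As in Step 2, $\chi$ lies over some $\theta\in\Irr(K_0)$ which is fixed by a subgroup $Q\le P$ outside $\cF$. By \eqref{intersection}, $\CB_{K_0}(Q)=\CB_{K_0}(P)$. The Glauberman correspondence shows that $\Irr_P(K_0)$ and $\Irr_Q(K_0)$ have the same size, so they are equal and $\theta$ is $P$-invariant. Since $G=K_0H$ and $\theta\mapsto\theta^*$ is an $H$-equivariant bijection, it suffices to show that
\[
\Irr(G\mid\theta)\sim\Irr(H\mid\theta^*)\qquad\text{for all }\theta\in\Irr_P(K_0).
\]

Let $T=G_\theta$, which contains $LP$. Then $\NB_T(P)=H_{\theta^*}$. If $T<G$, induction and Lemma \ref{nagao}(ii) give $\Irr(T\mid\theta)\sim\Irr(H_{\theta^*}\mid\theta^*)$, and we apply the Clifford correspondence and Lemma \ref{relation}(ii). If $T=G$, Theorem \ref{lengthone} provides $D<K_0$ with $\Irr(G\mid\theta)\sim\Irr(DH\mid\varphi)$. Here $DH<G$, since $DH\cap K_0=D$. Induction and Lemma \ref{nagao}(ii) give $\Irr(DH\mid\varphi)\sim\Irr(H\mid\varphi^*)$. As $\varphi^*=\theta^*$ by Theorem \ref{souza}, Lemma \ref{relation}(iii) completes the proof.
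\end{proof}

\section{Proof of Theorem A}

The hypothesis on $\mathsf Q_8$ was needed only in Proposition \ref{abelian}, to shorten the list in Hall's theorem. Our counterexample uses one of the groups that were removed from that list.

\begin{proof}[Proof of Theorem A]
Let $V_1=\FF_3^2$ carry a nondegenerate alternating form. It is preserved by the subgroup $\mathsf Q_8=\{\pm1,\pm i,\pm j,\pm ij\}$ of $\mathrm{SL}_2(3)$. Let $V_2=\FF_3^2$ carry the usual dot product. It is preserved by $\mathsf D_8=\{\pm1,\pm s,\pm t,\pm st\}$, where
\[
s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad t=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The product form $\langle\ ,\ \rangle$ on $V=V_1\otimes V_2$ is nondegenerate and alternating, and it is preserved by
\[
P=\{a\otimes b\mid a\in\mathsf Q_8,\ b\in\mathsf D_8\}.
\]
This group is extraspecial of order $32$, and $P'$ is generated by $z=-1$.

Let $K=V\times\FF_3$, with multiplication
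\[
(v,\lambda)(w,\mu)=(v+w,\lambda+\mu+\langle v,w\rangle).
\]
This is an extraspecial group of order $3^5$, with centre $Z=0\times\FF_3$, and $P$ acts on it through the first coordinate. Let $G=K\rtimes P$. Since $\CB_K(z)=Z$, we have $H=\NB_G(P)=Z\times P$.

Let $Q\in\cS$. By \eqref{intersection}, $Q$ centralizes an element of $K\setminus Z$, so $z\notin Q$. Hence $Q$ is elementary abelian. The noncentral involutions of $P$ form the five pairs
\[
\pm1\otimes s,\quad\pm1\otimes t,\quad\pm i\otimes st,\quad\pm j\otimes st,\quad\pm ij\otimes st,
\]
and involutions from different pairs anticommute. Therefore $|Q|\le2$.

Define an additive map $\ell:\ZZ\Irr(H)\to\ZZ$ by
\[
\ell(\alpha)=\tfrac12\bigl(\alpha(1)+\alpha(z)\bigr).
\]
The irreducible characters of $H$ of odd degree are linear, and $\ell$ has value $1$ on them. The other irreducible characters represent $z$ by $-1$, so $\ell$ vanishes on $\cC^2(H,P)$. If $J\le H$ and $J\cap P\in\cS$, then $16$ divides $|H:J|$ and the central element $z$ is not in $J$. So characters induced from $J$ vanish at $z$ and have degree divisible by $16$. Altogether,
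\[
\ell\bigl(\cC^2(H,P)+\cI_H\bigr)\subseteq8\ZZ .
\]
If (WIRC) held, we would have $\ell(\chi_H)\equiv\pm1\pmod8$ for every $\chi\in\Irr(G)$ of odd degree.

Let $\theta\in\Irr(K)$ have degree $9$. It is determined by its restriction to $Z$, so it is $G$-invariant, and it extends to some $\chi\in\Irr(G)$ by \cite[Corollary 6.28]{Is}. As $\CB_K(z)=Z$ is abelian, \cite[Theorem 13.6]{Is} gives $\chi(z)=\pm1$. Then $\ell(\chi_H)\in\{4,5\}$, and neither number is congruent to $\pm1$ modulo $8$.
\end{proof}

The same construction with $V=V_1$ and $P=\mathsf Q_8$ shows that the hypothesis of Theorem B is needed already for $\mathsf Q_8$ itself (compare \cite[Section 4]{Ev1}). Here $\cS=\{1\}$, so the degrees in $\cI_H$ are multiples of $8$. The group $G$ has an irreducible character of degree $3$, while the odd-degree irreducible characters of $H$ are linear. So (IRC) and part (i) of Corollary C both fail.

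For $p=2$, the linear character $\nu$ in Lemma \ref{sylow} cannot be dispensed with. An example at the end of \cite{MNR}, with $P=\mathsf C_4\times\mathsf C_4$, shows that the canonical extension of $\theta$ can take values of opposite signs at two picky elements. By Corollary C, such signs are absorbed by a suitable choice of the bijection whenever $P$ is quaternion-free.

Theorem A leaves three parts of Evseev's conjecture undecided for arbitrary finite groups: property (IRC) for abelian $P$, property (WIRC) for odd primes, and the properties (pRes) and (pInd). By Theorem B, a counterexample to either of the first two cannot be $p$-solvable.

\end{document}
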